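# Coarsening and arrest of aeolian sand ripples at strong dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full non-linear equation proposed by Csahók, Misbah, Rioual and Valance for aeolian sand ripples. Their simulations suggested that, once the slope saturates, the wavelength grows with an exponent near 1/4 and then stops growing. We prove both effects when dispersion is strong, and obtain the laws with their prefactors. Starting from white noise on a ring of length $L$, the mean wavelength follows $2\pi[8t/(3\ln t)]^{1/4}$. One Fourier mode then takes over, and the surface converges to a travelling wave of wavelength $(3\pi^2L/\ln^2L)^{1/3}$. These laws hold in probability, with the dispersion sent to infinity before $L$. We then show that arrest does not require a finite system. At fixed large dispersion, periodic ripples are stable in arbitrarily large systems, within a band of wavenumbers that we compute explicitly.

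PACS numbers: 45.70.Qj, 47.20.Ky, 05.45.-a

## 1 Introduction

A flat bed of sand does not stay flat under a steady wind. Ripples appear with the spacing favoured by the linear instability, and then merge, so that the spacing increases. Linear theory is silent about this second stage. How fast does the wavelength grow? Does it grow for ever, and if not, what fixes its final value?

Csahók, Misbah, Rioual and Valance [1] argued from locality, symmetry and mass conservation that the height of the bed obeys

$$h_t=-h_{xx}+\nu h_{xxx}-h_{xxxx}+\sigma(h_x^2)_x+\mu(h_x^2)_{xx}+\eta(h_x^3)_x .\tag{1}$$

(They print the fourth derivative with the opposite sign. We use the stabilizing sign, as do their dispersion relation and their calculations.)

For $\sigma=\eta=0$ they found $\lambda\sim t^{1/2}$ from a scaling argument and from simulations. The slope then grows without bound, so the cubic term must be restored at late times. For the resulting dispersive equation they had numerical evidence only: an effective exponent close to 1/4, followed by an apparent arrest.

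We treat this late regime for $\eta>0$ and large $\nu$, with the other coefficients arbitrary and fixed. Large $\nu$ is a natural limit, since the hydrodynamic model of [1] gives $\nu\propto\varepsilon^{-1/2}$ at a distance $\varepsilon$ from the instability threshold. We have three aims. (i) We prove the growth law for random initial data, with matching upper and lower bounds. (ii) We prove that the growth stops, and find the selected wavelength. (iii) We determine which ripples are stable in arbitrarily large systems.

Section 2 states the results and Section 3 reviews earlier work. Section 4 derives an averaged model, whose coarsening is analysed in Section 5. Section 6 deals with stability, and Section 7 discusses the scope of the results.

## 2 Outline of the results

### 2.1 Evolution of a random surface

Let $x$ vary on a ring of length $L$. Put $\Delta=2\pi/L$ and write $\langle\cdot\rangle$ for the spatial average. The initial surface is band-limited white noise,

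$$h(x,0)=\sum_{k\in\Delta\mathbb Z,\ 0<|k|\le k_0}\hat h_ke^{ikx},\qquad \hat h_{-k}=\overline{\hat h_k}.$$

The $\hat h_k$ with $k>0$ are independent circular complex Gaussians of variance $\rho\Delta/(3\eta)$. We define

$$\lambda(t)=2\pi\sqrt{\frac{\langle h^2\rangle}{\langle h_x^2\rangle}},\qquad \lambda_*=\Big(\frac{3\pi^2L}{\ln^2L}\Big)^{1/3},\qquad k_*=\frac{2\pi}{\lambda_*},\qquad t_*=\frac{\ln L}{2k_*^4}.\tag{2}$$

**Theorem A.** *Fix $\sigma,\mu\in\mathbb R$ and $\eta,\rho,k_0,\delta>0$. There are $T$, $L_0$ and a function $\nu_0(L)$ such that, for $L\ge L_0$ and $\nu\ge\nu_0(L)$, the following hold with probability at least $1-\delta$.*

*(i) The solution of (1) is global and smooth. It converges exponentially in $H^2$ to a periodic travelling wave whose wavelength lies between $(1-\delta)\lambda_*$ and $(1+\delta)\lambda_*$.*

*(ii) For all $t\ge T$,*

$$1-\delta\le\frac{\lambda(t)}{\min\big\{2\pi[8t/(3\ln t)]^{1/4},\ \lambda_*\big\}}\le1+\delta .\tag{3}$$

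*(iii) The quantity $3\eta\langle h_x^2\rangle$ is within $\delta$ of 1 for $T\le t\le(1-\delta)t_*$, and its limit as $t\to\infty$ is within $\delta$ of 2.*

### 2.2 Periodic ripples

For $0<k<1$ and large $\nu$, Section 4.3 constructs a travelling wave $h_x=U(x-ct)$ of zero mean slope and wavelength $2\pi/k$. In the moving frame we perturb it by $e^{\omega t+i\xi x}$ times a function of the same period, with $|\xi|\le k/2$. Define

$$D_m=1-2k^2-\frac{4\sigma^2}{3\eta},\qquad D_\phi=\frac{3-2k^2-9k^4}{4(1-k^2)}+\frac{4(\sigma^2-2\mu^2k^2)}{3\eta}.\tag{4}$$

**Theorem B.** *Fix $\sigma,\mu\in\mathbb R$, $\eta>0$ and $0<k<1$.*

*(i) If $D_m>0$ and $D_\phi>0$, there are $\nu_1,\theta>0$ such that, for $\nu\ge\nu_1$, every eigenvalue satisfies $\operatorname{Re}\omega\le-\theta\xi^2$. For these $\nu$ the wave is asymptotically stable, up to translation, on every ring containing a whole number of wavelengths.*

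*(ii) If $D_m<0$ or $D_\phi<0$, there is an eigenvalue with $\operatorname{Re}\omega>0$ for every large $\nu$.*

*The wavenumbers in case (i) form an interval $0<k<k_s$, which is non-empty exactly when $4\sigma^2<3\eta$.*

## 3 Short review of earlier work

### 3.1 Theories of coarsening

For $\nu=\sigma=\eta=0$, Eq. (1) is the conserved Kuramoto–Sivashinsky equation. Frisch and Verga [2] and Politi and ben-Avraham [3] supported the $t^{1/2}$ law by similarity arguments, a particle model and simulations. Stein and Winkler [4] constructed global weak solutions.

Politi and Misbah [5] related coarsening, and its interruption, to the phase diffusion of steady patterns in several classes of equations. The rigorous method of Kohn and Otto [6] gives one-sided, time-averaged bounds for gradient flows. We know of no earlier derivation of the exponent 1/4, or of the arrest, for Eq. (1).

### 3.2 Strong dispersion

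Dispersion is known to order patterns, as in the simulations of ion sputtering by Loew and Bradley [7]. Stable waves of the strongly dispersive Kuramoto–Sivashinsky equation were studied in [8, 9].

The closest mathematical work is that of Kostianko, Titi and Zelik [10]. They averaged Ginzburg–Landau and Kuramoto–Sivashinsky equations over fast dispersion, and in one Ginzburg–Landau case obtained a gradient system with the same cubic coupling as ours. Section 4 follows their approach. The mechanisms behind Theorem B are also classical: sideband instability [11] and coupling to a conserved mode [12].

### 3.3 Coniglio–Zannetti model

For a conserved order parameter with infinitely many components, Coniglio and Zannetti [13] found a spectral peak at $[d\ln t/(8t)]^{1/4}$ in dimension $d$; see also [14]. The saddle-point calculation (13) below is theirs with $d=3$, because the slope of white noise has spectrum $k^2dk$.

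What is new here is that this law governs the scalar, local equation (1), and that a self-interaction absent from their model brings it to an end.

## 4 Averaged model

### 4.1 Resonant terms

The length $L$ is fixed in this section. The slope $u=h_x$ lies in the space $H$ of mean-zero $H^1$ functions and satisfies

$$u_t=\nu u_{xxx}-u_{xxxx}+N(u),\qquad N(u)=\big[-u+\sigma u^2+\mu(u^2)_x+\eta u^3\big]_{xx}.\tag{5}$$

Put $v=e^{-\nu t\partial^3}u=\sum a_ke^{ikx}$. Then $v_t=-v_{xxxx}+N(\nu t,v)$, where $N(s,v)=e^{-s\partial^3}N(e^{s\partial^3}v)$ has period $2\pi/\Delta^3$ in $s$. Let $\bar N$ be its average over $s$.

A quadratic interaction has frequency $3k_1k_2(k_1+k_2)\ne0$, so it averages to zero. A cubic one has frequency $3(k_1+k_2)(k_2+k_3)(k_3+k_1)$, so it survives only if two wavenumbers are opposite. With $I_k=3\eta|a_k|^2$ and $S=\sum_{k>0}I_k$, the averaged equation is therefore

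$$\dot a_k=k^2(1-k^2-2S+I_k)\,a_k .\tag{6}$$

The phases are constant, and

$$\dot I_k=2k^2(1-k^2-2S+I_k)\,I_k .\tag{7}$$

### 4.2 Validity of the averaging

*As $\nu\to\infty$, the solution $v$ and its derivative with respect to the initial datum converge to those of (6), uniformly on bounded subsets of $H$ and on bounded time intervals.*

The argument is standard [15]. The map $N(s,\cdot)$ is a polynomial from $H$ to $H^{-2}$, bounded uniformly in $s$. The operator $e^{-t\partial^4}$ maps $H^{-2}$ to $H$ with norm at most $Ct^{-3/4}$. The averaged solution $\bar v$ grows at most like $e^{t/4}$.

As long as $\|v-\bar v\|\le1$, Duhamel's formula bounds this norm by $C\int_0^t(t-s)^{-3/4}\|v-\bar v\|\,ds$ plus the norm of

$$\int_0^te^{-(t-s)\partial^4}\big[N(\nu s,\bar v(s))-\bar N(\bar v(s))\big]ds .$$

End intervals of length $\theta$ contribute $O(\theta^{1/4})$ to this integral. Elsewhere $\bar v$ and the semigroup are uniformly Hölder continuous in $s$. Freezing them on each period, over which the bracket has zero mean, shows that the integral tends to zero.

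The singular Gronwall inequality gives the claim, and the linearized equation is treated in the same way. Parabolic smoothing is uniform in $\nu$. By interpolation, the convergence therefore holds in every $H^s$ when $t$ is bounded away from zero.

### 4.3 Travelling waves

Let $k\in\Delta\mathbb N$ with $k<1$, and put

$$I=1-k^2,\qquad A=\sqrt{I/(3\eta)},\qquad f(p)=p^2(2k^2-1-p^2).$$

The translates of $2A\cos kx$ form a circle $\Gamma$ of equilibria of (6). The linearization is diagonal, with rate $-2k^2I$ for the amplitude and rate $f(j)$ for every other mode $j$.

Assume that all these $f(j)$ are negative. This holds if $k^2<1/2$, and also if $L=2\pi/k$.

*For large $\nu$, Eq. (5) then has a travelling wave $U(x-ct)$ of period $2\pi/k$, with $U\to2A\cos kx$. Every solution starting in a neighbourhood of $\Gamma$, independent of $\nu$, converges exponentially to a translate of this wave. Its distance from $\Gamma$ never exceeds $C\operatorname{dist}(u(0),\Gamma)+o(1)$.*

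To see this, choose $T_\nu\to1$ such that $\nu T_\nu$ is a multiple of $2\pi/\Delta^3$, so that $u(T_\nu)=v(T_\nu)$. Compose the time-$T_\nu$ map with the small translation that makes $a_k$ positive. On the slice $a_k>0$, the resulting map converges in $C^1$ to the time-one map of (6). It is therefore a contraction of a fixed ball around $2A\cos kx$. Call its fixed point $U$.

The flow commutes with translations. Hence $U(x+2\pi/k)$ is a fixed point in the same ball, and so is a suitable translate of the solution issued from $U$, at any time $t\le1$. By uniqueness, $U$ has period $2\pi/k$ and evolves by translation.

Other orbits of the contraction converge geometrically, and so do the successive translations. Section 4.2 controls the intermediate times. The contraction also shows that, apart from a simple zero eigenvalue due to translation, the spectrum of the wave on $H$ lies in the open left half-plane.

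### 4.4 Properties of the intensities

For our initial data, (7) involves only the modes $0<k\le k_0$. We have $I_k(0)=\rho\Delta k^2X_k$, where the $X_k$ are independent exponential variables of mean one. Set

$$K=\sum k^2I_k,\quad P=\sum I_k^2,\quad W=\sum\frac{I_k}{2k^2},\quad V=\frac14-\Big(S-\frac12\Big)^2-K+\frac P2 .\tag{8}$$

Then $\lambda=2\pi\sqrt{2W/S}$ and $3\eta\langle h_x^2\rangle=2S$. Equation (7) reads $\dot I_k=2k^2I_k\,\partial V/\partial I_k$, so $V$ increases strictly away from equilibria. It also gives

$$\dot S\le2K\big(1-2S+\sqrt P\big),\qquad \dot W=2V-S+K .\tag{9}$$

Since $\sqrt P\le S$, we have $S\le\max\{1,S(0)\}$ at all times.

Each set of active modes supports at most one equilibrium, so every trajectory converges. At an equilibrium with two or more active modes, the Jacobian on those modes is $\operatorname{diag}(2k^2I_k)$ times the matrix $(\delta_{jk}-2)$. This has a positive eigenvalue. By the centre-stable manifold theorem, the data attracted to such an equilibrium form a null set. *Almost surely, the limit therefore has at most one active mode.*

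Finally, (7) is a Bernoulli equation once $S$ is given. With $Q(t)=\int_0^t(1-2S)\,ds$, its solution is

$$I_k=\frac{\rho\Delta k^2X_kE_k}{1-b_k},\qquad E_k=e^{2k^2Q-2k^4t},\qquad b_k=2\rho\Delta k^4X_k\int_0^tE_k\,ds .\tag{10}$$

Each $b_k$ increases with time and stays below 1.

## 5 Coarsening and arrest

The mechanism can be read from (10). While the $b_k$ are small, a peak of intensity drifts towards small $k$. As it passes over a mode, $b_k$ rises to a value proportional to $X_k/k^3$. The drift ends when it reaches modes for which this value would exceed 1.

To prove this, fix a small $\epsilon>0$. The positive constants $C$, $\gamma$ and the times $T_i$ may depend on $\epsilon$, but not on $L$. Constants in $O(\epsilon)$ are absolute, and $o(1)$ refers to $L\to\infty$.

### 5.1 Mean-field solution

For large $t$ define $z(t)$ and $q(t)$ by

$$z=2tq^4,\qquad \rho q^3e^z=\sqrt{z/\pi}.\tag{11}$$

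Then $0<t\dot z<3/4$, $z\sim\frac34\ln t$, and $q$ decreases with $q\sim[3\ln t/(8t)]^{1/4}$. Since $k_*^3=\frac43\Delta\ln^2L$, for fixed $\theta>0$ we have $z(\theta t_*)\sim\ln L$ and $q(\theta t_*)\sim\theta^{-1/4}k_*$.

We shall trap $Q$ between the barriers $Q_\pm=\sqrt{2t(z\pm\epsilon)}$. Putting $Q=Q_\pm$ in (10) gives

$$E_k^\pm=\exp\Big\{(z\pm\epsilon)\big[1-(k^2/q_\pm^2-1)^2\big]\Big\},\qquad q_\pm^4=\frac{z\pm\epsilon}{2t}.\tag{12}$$

Note that $\dot Q_\pm\ge q_\pm^2$ and $\dot Q_\pm\sim q^2$. In particular, $E_k^+$ increases with time as long as $k\le q$.

Laplace's method and (11) give

$$\rho\int_0^{k_0}k^2E_k^\pm\,dk\to\tfrac12e^{\pm\epsilon}\qquad(t\to\infty),\tag{13}$$

and the integral concentrates at $k/q=1$.

We also need the time integral. Let $q(t_k)=k$, $z_k=z(t_k)$ and $s=t/t_k$. Concavity of the square root gives

$$\ln E_k^\pm\le z_k\big[1-(\sqrt s-1)^2\big]+\sqrt s\,\big(z(t)-z_k\pm\epsilon\big).$$

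The difference between the two sides tends to zero as $k\to0$, locally uniformly in $s>0$. Moreover $z(t)-z_k\le\frac34\max(\ln s,0)$. Laplace's method thus applies again: for any fixed large $T_0$,

$$2\rho k^4\int_{T_0}^\infty E_k^\pm\,dt\sim e^{\pm\epsilon}\,\frac{2z_k}{k^3}\qquad(k\to0),\tag{14}$$

and the integral concentrates at $t/t_k=1$.

### 5.2 Properties of the noise

Put $\ell=\frac23\ln L$ and $R=3\epsilon^{-1/3}$. The following hold with probability tending to one.

- (a) $\big|\Delta\sum_{k\le\kappa}X_k-\kappa\big|\le L^{-1/2}\ln L$ for all $\kappa\le k_0$.
- (b) $X_k\le\ln(k/\Delta)+2\ln\ln L$ for all $k$.
- (c) Some $k\in[(1-3\epsilon)k_*,(1-2\epsilon)k_*]$ has $X_k\ge(1-\epsilon)\ell$.
- (d) At most $L^{2/3-\epsilon/200}$ modes $k\le Rk_*$ have $X_k\ge\epsilon\ell/100$.

Property (a) follows from Kolmogorov's maximal inequality and (b) from a union bound. Since $k_*/\Delta=L^{2/3+o(1)}$, property (c) follows from independence and (d) from Markov's inequality. We assume all four from now on. In particular $S\le\bar S:=1+\rho k_0^3$.

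For $m=-2,0,2$, the function $k^2(k/q)^mE_k^\pm$ is unimodal in $k$. Its maximum is at most $Cq^2e^z\le L^{1/3+o(1)}$ when $t\le2t_*$. By (a) and summation by parts, its sum against $\Delta X_k$ over any interval differs from its integral by $o(1)$. Taking $T_0$ large, we obtain for $T_0\le t\le2t_*$

$$S^\pm:=\rho\Delta\sum k^2X_kE_k^\pm,\qquad \big|\ln(2S^\pm)\mp\epsilon\big|\le\epsilon/4,\tag{15}$$

$$\rho\Delta\sum_{|k/q-1|\ge\epsilon}(k/q)^mk^2X_kE_k^+\le\epsilon^3 .\tag{16}$$

### 5.3 Upper bounds

If $Q\ge Q_+$, then (10) and (15) give $S\ge S^+$ and $\dot Q\le-3\epsilon/4$. Since $Q(T_0)\le T_0$ and $Q_+$ increases, there is $T_1$ such that

$$Q\le Q_+\quad\text{on }[T_1,2t_*].$$

Any fixed initial time interval contributes only $O(\Delta X_k)$ to $b_k$, because $E_k\le e^{t/2}$.

Suppose $k\le(1-\epsilon)q(t)$. Then $\int_{T_1}^tE_k\,ds\le tE_k^+(t)$, $2k^4t\le z$, and $E_k^+(t)\le L^{1-\epsilon^2+o(1)}$. Hence

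$$b_k(t)\le L^{-\gamma}\qquad\text{for }k\le(1-\epsilon)q(t),\quad T_1\le t\le2t_*.\tag{17}$$

For larger $k$ we use (14) and the identity $2\Delta\ln L/k^3=(k_*/k)^3/\ell$:

$$b_k(2t_*)\le e^{2\epsilon}\,(k_*/k)^3\,X_k/\ell\qquad\text{for }k\ge k_*/2 .\tag{18}$$

(Modes bounded away from zero have $b_k=O(\Delta X_k)$, so they also satisfy this.)

By (b), $X_k\le(1+o(1))\ell+\ln(k/k_*)$. For each fixed $r\ge1/2$ it follows that

$$b_k(2t_*)\le e^{3\epsilon}r^{-3}\qquad\text{for all }k\ge rk_* .\tag{19}$$

Combining (17) and (19), for each fixed $\theta\le2$,

$$\max_kb_k(\theta t_*)\le e^{7\epsilon}\theta^{3/4}.\tag{20}$$

Call a mode *exceptional* if $b_k(2t_*)>\epsilon/8$. By (17)–(19), such a mode has $k_*/2\le k\le Rk_*$ and $X_k\ge\epsilon\ell/100$. By (d), there are at most $L^{2/3-\epsilon/200}$ exceptional modes.

Now let $\tau$ be the first time at which $V\ge1/4$, with $\tau=\infty$ if there is none. It will turn out to be the time of arrest. Put $t_-=e^{-12\epsilon}t_*$. For $T_1\le t\le t_-$, Eq. (20) gives $1-b_k\ge\epsilon$. Therefore, by (10), (11) and (b),

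$$I_k/k^2\le C\Delta X_ke^{z}\le C(\ln L)^{-1/2}.\tag{21}$$

So $P<2K$ and $V<1/4$ on this interval. As $V$ is non-decreasing, $\tau>t_-$.

### 5.4 Lower bound

We show that $Q\ge Q_-$ from a fixed time $T_2\ge T_1$ until $\min\{\tau,2t_*\}$.

Choose $\theta$ so small that (20) gives $b_k\le\epsilon/8$ for all $k$ up to time $2\theta t_*$. In this range, $Q\le Q_-$ implies

$$S\le\frac{S^-}{1-\epsilon/8}\le\tfrac12e^{-\epsilon/2},\qquad\text{so that}\qquad \dot Q\ge\epsilon/3.$$

We may assume $\dot Q_-\le\epsilon/6$ for $t\ge T_0$. Since $Q(T_0)\ge-2\bar ST_0$, the claim holds on $[T_2,2\theta t_*]$.

Later the exceptional modes have to be controlled, and for this we use $V$. The two barriers give $Q(2\theta t_*)>Q(\theta t_*)$. Hence $S(t_1)\le1/2$ for some $t_1\in[\theta t_*,2\theta t_*]$.

On $[t_1,2t_*]$ we have $K\le Ck_*^2$. Indeed, the modes $k\le2q$ contribute at most $4q^2\bar S$, and the others are controlled by (19) and (16).

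Up to time $\tau$, the definition of $V$ gives

$$P\le2(S-\tfrac12)^2+2K.$$

Inserted in (9), this shows that $\dot S<0$ whenever $S-\frac12>3\sqrt K$. Thus $S\le\frac12+Ck_*$ from $t_1$ until $\min\{\tau,2t_*\}$.

Suppose that $Q$ first crosses $Q_-$ in this range. At that moment $1-2S\le\dot Q_-\le Ck_*^2$. So $|S-\frac12|\le Ck_*$ and $P\le Ck_*^2$. By the Cauchy–Schwarz inequality, the exceptional modes carry a total intensity of at most

$$\big(Ck_*^2L^{2/3-\epsilon/200}\big)^{1/2}=o(1).$$

The remaining modes carry at most $\frac12e^{-\epsilon/2}$. This contradicts $S\ge\frac12-Ck_*^2$, and the claim is proved.

### 5.5 Arrest

Put $t_+=e^{14\epsilon}t_*$ and suppose that $\tau\ge t_+$. The mode provided by (c) has $t_k\le e^{13\epsilon}t_*$. Since $E_k\ge E_k^-$ on $[T_2,t_+]$, Eq. (14) gives

$$b_k(t_+)\ge(1+o(1))\,e^{-\epsilon}(1-\epsilon)(1-2\epsilon)^{-3}>1,$$

which is impossible. Therefore

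$$t_-<\tau<t_+,\qquad |q(\tau)/k_*-1|\le4\epsilon .\tag{22}$$

We must show that the peak never moves again. For $t\ge\tau$ we have $V\ge1/4$, so (9) gives $\dot W\ge\frac12-S=\dot Q/2$. Hence

$$Q(t)\le Q(\tau)+2W(t).$$

Write $r=k/k_*$ and call a mode *outer* if $|r-1|\ge6\epsilon$. By (17), (19) and (22), outer modes have $b_k(\tau)\le1-2\epsilon$. As long as $W\le\bar S/k_*^2$, they satisfy

$$E_k(t)\le E_k^+(\tau)\,e^{4\bar Sr^2}e^{-2k^4(t-\tau)}\le L^{1-\gamma}e^{-r^2}e^{-2k^4(t-\tau)}.$$

The last step uses (12) and $z(\tau)\sim\ln L$. Integrating in time,

$$b_k(t)-b_k(\tau)\le\rho\Delta X_kL^{1-\gamma}=o(1).$$

So $1-b_k\ge\epsilon$, and (10) yields

$$\sum_{\rm outer}(1+r^{-2})I_k\le Ck_*^3L^{1-\gamma}\ln L=o(1).\tag{23}$$

Consequently

$$W\le\frac{\bar S}{2(1-6\epsilon)^2k_*^2}+o(k_*^{-2})<\frac{\bar S}{k_*^2}.$$

At $t=\tau$ these estimates need no assumption on $W$. By continuity, they therefore hold for all $t\ge\tau$.

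### 5.6 Wavelength selection

For $t\ge\tau$ we have $S\ge V\ge1/4$, so (23) gives $\lambda=(1+O(\epsilon))\lambda_*$. By Section 4.4, the limit is almost surely a single mode $k$. It satisfies $|k/k_*-1|\le6\epsilon$, and $S\to1-k^2$.

For $T_2\le t\le\tau$ we have $S\ge S^-\ge\frac12e^{-2\epsilon}$. Modes with $|k/q-1|\ge7\epsilon$ have $1-b_k\ge\epsilon$, by (17), (19) and (22). By (16), they contribute at most $\epsilon^2$ to each of $S$ and $2q^2W$. Hence

$$\lambda=(1+O(\epsilon))\,2\pi/q(t).$$

Together with (22), these two estimates prove (3) for the averaged model.

For $T_2\le t\le t_-$, Eq. (21) shows that the exceptional modes carry $o(1)$. The others carry at most $S^+/(1-\epsilon/8)$. So $2S=1+O(\epsilon)$, which gives statement (iii).

Finally, fix $L$ and an initial datum with all these properties. The averaged solution converges to a circle $\Gamma$ with $k^2<1/2$. Apply Section 4.2 until it is as close to $\Gamma$ as we wish, and Section 4.3 afterwards. For large $\nu$ the true solution is then global and converges exponentially to a travelling wave. Its $S$ and $W$ converge to the averaged ones, uniformly for $t\ge0$.

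By Fatou's lemma, a deterministic $\nu_0(L)$ suffices outside an event of probability $\delta/2$. Taking $\epsilon$ small compared with $\delta$ completes the proof of Theorem A.

## 6 Stability in large systems

We now fix $k\in(0,1)$ and take the wave $U$ of Section 4.3 on the ring of length $2\pi/k$. We keep the notation $I$, $A$, $f$ and put $g=2k^2I$.

### 6.1 Amplitude expansion

Write $U=\sum a_ne^{inkx}$ with $a_0=0$ and $a_{\pm1}=a>0$. With $p=nk$, the profile equation is

$$\big[i(cp-\nu p^3)+p^2-p^4\big]a_n=p^2\big[(\sigma+i\mu p)(U^2)_n+\eta(U^3)_n\big].\tag{24}$$

The equation for $n=1$ gives $c=\nu k^2+O(1)$. For $|n|\ge2$, the bracket on the left has modulus at least a constant times $|n|^3(\nu+|n|)$. These equations are therefore solved by contraction in any $H^s$ with $s\ge1$, analytically in $a$. Up to $O(\nu^{-2})$, the only harmonics are

$$a_2=\frac{2i(\sigma+2i\mu k)a^2}{3\nu k},\qquad a_3=\frac{3i\eta a^3}{8\nu k}.$$

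The equation for $n=1$ becomes $aG(a)=0$, where

$$G=ik(c-\nu k^2)+k^2(I-3\eta a^2)-\frac{ik}{\nu}\Big[\tfrac43(\sigma+i\mu k)(\sigma+2i\mu k)a^2+\tfrac98\eta^2a^4\Big]+O(\nu^{-2}).\tag{25}$$

Hence $U=2A\cos kx+O(1/\nu)$ and $c=\nu k^2+O(1/\nu)$. At the wave we also have $\operatorname{Im}\,aG'(a)=\beta_\nu/\nu$, with

$$\beta_\nu\to\beta=-kI\Big[\frac I2+\frac{8(\sigma^2-2\mu^2k^2)}{9\eta}\Big].\tag{26}$$

### 6.2 Reduction to three modes

For a perturbation $e^{\omega t}\sum v_ne^{ip_nx}$, with $p_n=\xi+nk$, the linearized equation is

$$\omega v_n=\big[i(cp_n-\nu p_n^3)+p_n^2-p_n^4\big]v_n-p_n^2\big[2(\sigma+i\mu p_n)(Uv)_n+3\eta(U^2v)_n\big].\tag{27}$$

Let $\xi$ and $\omega/\nu$ be small and possibly complex. As in Section 6.1, the equations with $|n|\ge2$ can be solved for those components, which are $O(1/\nu)$ relative to $v_0$ and $v_{\pm1}$. This leaves a $3\times3$ system. Its leading part, for $n=\pm1$ and $p=\xi\pm k$, is

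$$\omega v_{\pm1}=\big[i\nu(k^2p-p^3)+f(p)\big]v_{\pm1}-Ip^2v_{\mp1}-2Ap^2(\sigma+i\mu p)v_0 .$$

The corrections are $1/\nu$ times functions of $(\xi,\omega/\nu)$ that are holomorphic and uniformly bounded. In the row $n=0$ we keep the term $ic\xi$ exactly, and all the rest has a factor $\xi^2$.

Write $v_{\pm1}=r\pm i\varphi$ and $v_0=m$, for amplitude, phase and mean. Three exact facts constrain the corrections.

1. Since (5) is real, the coefficients of the system in these variables have real Taylor coefficients in $(i\xi,\omega)$.
2. Since $U'$ solves (27) at $\xi=\omega=0$, the coefficients of $\varphi$ vanish there. This remains true in the row $n=0$ after division by $\xi^2$, because $UU'$ and $U^2U'$ have zero mean.
3. At $\xi=\omega=0$, the elimination is the derivative of the one made in Section 6.1. The coefficient of $r$ in the phase equation is therefore $\beta_\nu/\nu$.

For real $\xi>0$ define

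$$\Lambda=\omega+i\nu(2k^2\xi+\xi^3),\qquad y=3\nu k\xi^2,\qquad \Omega=(c+2\nu k^2)\xi,\qquad e=\xi+|\Lambda|/\nu .$$

Thus $\operatorname{Re}\Lambda=\operatorname{Re}\omega$ and $\Omega\sim3\nu k^2\xi$. As $\nu\to\infty$ and $e\to0$, the system reads

$$\Lambda r=\big[-g_\nu+O(e)\big]r+\big[y-2ik^3\xi+O(\xi^3)+\mathcal E_1\big]\varphi-\big[2A\sigma k^2+o(1)\big]m,\tag{28}$$

$$\Lambda\varphi=\Big[\frac{\beta_\nu}\nu-y+2ik(2-k^2)\xi+o(e)\Big]r+\big[-5k^2\xi^2+O(\xi^4)+\mathcal E_2\big]\varphi+O(1)\,m,\tag{29}$$

$$(\Lambda-i\Omega)m=\xi^2\Big\{\big[2k^2-1+o(1)\big]m-\big[4A\sigma+o(1)\big]r+O(e/\nu)\,\varphi\Big\}.\tag{30}$$

Here $g_\nu$ is real and tends to $g$. Also

$$\mathcal E_j=\nu^{-1}\big(i\alpha_j\xi+\alpha_j'\Lambda/\nu\big)+O(e^2/\nu),$$

with $\alpha_j,\alpha_j'$ real and bounded.

### 6.3 Mass and phase modes

Consider a sequence of solutions of (28)–(30) with $\nu\to\infty$, $e\to0$ and $\operatorname{Re}\Lambda\ge-o(1)$. After passing to a subsequence, there are two cases.

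**Mass mode:** $|\Lambda-i\Omega|\le\Omega/2$. Here $e=O(\xi)$, and the coefficients of $\varphi$ on the right of (28) and (29) are $o(\Omega)$. Equation (29) gives

$$|\varphi|\le\Omega^{-1}\big[o(1+\Omega)|r|+C|m|\big].$$

Since $|\Lambda+g|$ is at least a constant times $1+\Omega$, Eq. (28) then gives

$$r=\Big[-\frac{2A\sigma k^2}{\Lambda+g}+o(1)\Big]m,\qquad \varphi=O(m/\Omega).$$

So $m\neq0$, and the last term in (30) is negligible. We obtain

$$\operatorname{Re}\Lambda=\xi^2\Big[2k^2-1+\operatorname{Re}\frac{8A^2\sigma^2k^2}{\Lambda+g}+o(1)\Big]\le-\big(D_m+o(1)\big)\xi^2,\tag{31}$$

because $8A^2k^2/g=4/(3\eta)$. Equality holds if $\Omega\to0$.

**Phase mode:** $|\Lambda-i\Omega|>\Omega/2$. Now (30) gives

$$m=O(\xi/\nu)\,r+O(\xi e/\nu^2)\,\varphi.$$

On substitution, these terms are absorbed by the errors in (28) and (29). Let $M$ be the resulting $2\times2$ matrix. Then $\Lambda$ is an eigenvalue of

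$$M=\begin{pmatrix}-g&y\\-y&0\end{pmatrix}+o(1).$$

If $y$ tends to a positive limit, both eigenvalues have negative limiting real parts. If $y\to\infty$, the leading matrix is diagonalizable with bounded condition number, and both real parts tend to $-g/2$. Both possibilities are excluded by assumption. So $y\to0$ and $\Lambda\to0$.

Put $Y=\xi+y+|\Lambda|$. Let $\mathcal R$ denote any expression $i\alpha\xi+\alpha'\Lambda$ with real $\alpha,\alpha'\to0$. The entries of $M$ are

$$M_{rr}=-g_\nu+O(Y),\qquad M_{r\varphi}=y-2ik^3\xi+\mathcal R+o(Y^2),$$

$$M_{\varphi r}=\frac{\beta_\nu}{\nu}-y+2ik(2-k^2)\xi+o(Y),\qquad M_{\varphi\varphi}=-5k^2\xi^2+\mathcal R+o(Y^2).$$

Insert them in $\Lambda=M_{\varphi\varphi}+M_{r\varphi}M_{\varphi r}/(\Lambda-M_{rr})$ and use $y/\nu=3k\xi^2$:

$$\Lambda=\mathcal R-\Big[5k^2-\frac{4k^4(2-k^2)+3k\beta}{g}\Big]\xi^2-\frac{y^2-4ik\xi y}{g}+o(Y^2).$$

By (26), the bracket equals $D_\phi$. The same equation shows that $|\Lambda|=o(Y)$, so $Y=O(\xi+y)$. Taking real parts,

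$$(1+o(1))\operatorname{Re}\Lambda=-D_\phi\xi^2-y^2/g+o(\xi^2+y^2).\tag{32}$$

### 6.4 The stable band

Suppose $D_m,D_\phi>0$. Then $k^2<1/2$, so $f(p)<0$ for $p\ne0$. The case $\xi=0$ is covered by Section 4.3; there (27) with $n=0$ shows that perturbations of non-zero mean have $\omega=0$. Negative $\xi$ follow by conjugation.

If the bound in Theorem B(i) failed, there would be eigenvalues with $\nu\to\infty$, $0<\xi\le k/2$ and $\operatorname{Re}\omega\ge-o(1)\xi^2$. Multiply (27) by $\bar v_n$, sum, and take real parts. This gives $\|v\|_{H^2}\le C\|v\|_{L^2}$. Along a subsequence, $\xi$ converges and the normalized eigenfunctions converge in $L^2$ to a non-zero limit.

For each index $n$ present in this limit, (27) shows that $\omega-i\nu(k^2p_n-p_n^3)$ stays bounded. If two indices are present, the limiting values of $k^2p-p^3$ must coincide at some $p$ and $p+jk$ with $j\ge1$. That is,

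$$3p^2+3jkp+(j^2-1)k^2=0.$$

The only real solutions are $j=1$ with $p\in\{0,-k\}$, and $j=2$ with $p=-k$. If just one index is present, (27) gives $\operatorname{Re}\omega-f(p_n)\to0$, which forces $p_n\to0$.

In either case $\xi\to0$ and $\omega/\nu\to0$. Section 6.3 then applies, and (31) or (32) gives a contradiction. This proves the spectral bound.

On a ring of $n_0$ wavelengths, the spectrum on $H$ is the union of the spectra for $\xi\in(k/n_0)\mathbb Z$, restricted to zero mean when $\xi=0$. It consists of the simple translational zero and of eigenvalues with negative real part. For a semilinear parabolic equation, this implies exponential convergence of nearby solutions to a translate [15, Section 5.1]. This proves (i).

For (ii), take $\xi=\nu^{-2}$. On the disc $|\Lambda|\le2\Omega$, the determinant of (28)–(30) is

$$g\Lambda(\Lambda-i\Omega)+o(\Omega^2).$$

By Rouché's theorem there is one root within $\Omega/2$ of $i\Omega$, and one within $\Omega/2$ of 0. Since $\Omega\to0$ and $y=o(\xi)$, Eqs. (31) and (32) give their real parts as $-(D_m+o(1))\xi^2$ and $-(D_\phi+o(1))\xi^2$. This proves (ii).

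Finally, $4(1-k^2)D_\phi$ is a polynomial of degree at most two in $k^2$. It is positive at $k=0$ and equals $-8$ at $k=1$, so it changes sign exactly once in between. The coefficient $D_m$ decreases from the value $1-4\sigma^2/(3\eta)$. The last assertion of Theorem B follows.

## 7 Conclusion and discussion

At strong dispersion, the ripple equation with slope saturation obeys

$$\lambda(t)\simeq\min\Big\{2\pi\Big(\frac{8t}{3\ln t}\Big)^{1/4},\ \Big(\frac{3\pi^2L}{\ln^2L}\Big)^{1/3}\Big\}.$$

The law does not depend on $\sigma$, $\mu$, $\eta$ or the noise level. The exponent 1/4 arises because dispersion dephases the modes, so that they interact mainly through the mean square slope. The arrest arises because a mode damps its competitors twice as strongly as it damps itself. The location of the arrest is set by the extreme values of the initial noise, and the mean square slope doubles as the final wave forms.

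Theorem B shows that stable ripples also exist at fixed $\nu$ in arbitrarily large systems, provided $4\sigma^2<3\eta$. For the coefficients $\sigma=0$, $\mu=\eta=1$ simulated in [1], the stable band is

$$k^2<(19-\sqrt{316})/5\approx0.245.$$

Stable ripples are thus at least about 1.43 times longer than the fastest growing mode. This is compatible with the factor of about two reported in [1], although their value $\nu=1$ lies outside the range of our proofs.

The limits of these results should be kept in mind. We have not estimated $\nu_0(L)$, so Theorem A does not say which wavelength noise selects when $L\to\infty$ at fixed $\nu$. In Theorem B the threshold $\nu_1$ depends on $k$, and the basin of attraction may shrink as the ring grows. The $t^{1/2}$ law for $\eta=0$ is not addressed. A natural next step is to find the crossover between the two orders of limits, where nearly resonant interactions become important.

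## References

1. Z. Csahók, C. Misbah, F. Rioual and A. Valance, Eur. Phys. J. E **3**, 71 (2000); arXiv:cond-mat/0001336.
2. T. Frisch and A. Verga, Phys. Rev. Lett. **96**, 166104 (2006).
3. P. Politi and D. ben-Avraham, Physica D **238**, 156 (2009); arXiv:0804.0160.
4. O. Stein and M. Winkler, Eur. J. Appl. Math. **16**, 767 (2005).
5. P. Politi and C. Misbah, Phys. Rev. Lett. **92**, 090601 (2004); Phys. Rev. E **73**, 036133 (2006).
6. R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).
7. K. M. Loew and R. M. Bradley, Phys. Rev. E **100**, 012801 (2019).
8. D. E. Bar and A. A. Nepomnyashchy, Physica D **86**, 586 (1995).
9. M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, Trans. Amer. Math. Soc. **367**, 2159 (2015); arXiv:1202.6402.
10. A. Kostianko, E. Titi and S. Zelik, Nonlinearity **31**, R317 (2018); arXiv:1601.00317.
11. J. T. Stuart and R. C. DiPrima, Proc. R. Soc. Lond. A **362**, 27 (1978).
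12. P. C. Matthews and S. M. Cox, Nonlinearity **13**, 1293 (2000).
13. A. Coniglio and M. Zannetti, Europhys. Lett. **10**, 575 (1989).
14. A. J. Bray, Adv. Phys. **43**, 357 (1994).
15. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).
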